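# Orthosymplectic wall-crossing: a counterexample and a square root

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bu defined numerical and motivic Donaldson–Thomas invariants for orthogonal and symplectic objects in 3-Calabi–Yau categories, and stated wall-crossing formulae for both. We show that the numerical formula is false, already for a cyclic quiver with three vertices, and that changing the coefficients of its wall-crossing terms cannot repair it. We then weight objects by their automorphisms, using an orbifold Euler characteristic for Artin stacks, and prove a wall-crossing formula for the resulting invariants in all classes. It has new coefficients, and needs neither an orientation nor a local quotient presentation. For oriented moduli of objects, the new generating series is a square root of the Euler characteristic of the motivic series, and Bu's formula is the square of ours.

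## 1 Introduction

**1.1.1. Overview.** Joyce–Song [JS] and Kontsevich–Soibelman [KS] attached Donaldson–Thomas (DT) invariants to semistable objects of a 3-Calabi–Yau category, and described their dependence on stability. Bu [B1] extended the construction to orthogonal and symplectic objects, following work of Young [Y] on quivers.

Given a $(-1)$-shifted symplectic linear stack $\mathcal X$ with a duality, there are numbers $\mathrm{DT}^{\mathrm{sd}}_\theta(\tau)$ attached to the stack $\mathcal X^{\mathrm{sd}}$ of self-dual objects. The main theorem [B1, Theorem 5.3.2] asserts a formula

$$
\mathrm{DT}^{\mathrm{sd}}_\theta(\tau_-)-\mathrm{DT}^{\mathrm{sd}}_\theta(\tau_+)=\sum_{\substack{n\ge1\\ \theta=\rho+\sum_{i=1}^n(\alpha_i+\alpha_i^\vee)}}C(\alpha_1,\dots,\alpha_n,\rho)\,\prod_{i=1}^n\mathrm{DT}_{\alpha_i}(\tau_+)\cdot\mathrm{DT}^{\mathrm{sd}}_\rho(\tau_+),\tag{1.1.1.1}
$$

together with a motivic version when $\mathcal X^{\mathrm{sd}}$ is suitably oriented. We disprove (1.1.1.1) and prove the statement that replaces it.

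**1.1.2. The failure.** The obstruction comes from finite automorphism groups.

**Theorem A** (Theorem 2.2.1). *Formula (1.1.1.1) fails for a self-dual quiver with potential. It cannot hold for all such quivers with any coefficients independent of the potential. If points with stabilizer $\mu_2^l$ are instead given a weight $w_l$, such a formula forces $w_l$ to be proportional to $2^{-l}$.*

The wall-crossing formulae of [B1] for epsilon motives and for motivic invariants are not affected.

**1.1.3. Wall-crossing.** Theorem A tells us to weight a point by the reciprocal of the order of its stabilizer. We extend this rule to strictly semistable points, obtaining invariants $\widehat{\mathrm{DT}}_\alpha(\tau)$ and $\widehat{\mathrm{DT}}{}^{\mathrm{sd}}_\theta(\tau)$.

At a graded point, let $r_w$ be the rank of the weight $w$ part of the tangent complex. The coefficients in [B1] are built from factors $(-1)^{1+d}d$, where $d=\sum_{w>0}r_w$.

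**Theorem B** (Theorem 4.1.2). *The invariants $\widehat{\mathrm{DT}}$ satisfy the wall-crossing formulae of [B1] with each factor $(-1)^{1+d}d$ replaced by*
$$(-1)^{1+d}\sum_{w>0}\frac{r_w}{w}.$$
*This holds for every self-dual $(-1)$-shifted symplectic linear stack with quasi-compact filtrations.*

In particular, we drop the assumption in [B1] that $\mathcal X$ is Nisnevich locally fundamental.

**1.1.4. The square.** Our last result identifies invariants that do obey (1.1.1.1).

**Theorem C** (Theorem 5.1.2, Corollary 5.1.3). *Suppose that $\mathcal X$ parametrizes objects of a dg category. Then $\widehat{\mathrm{DT}}_\alpha=\mathrm{DT}_\alpha$. Whenever the motivic invariants are defined,*
$$\chi\bigl(\mathrm{DT}^{\mathrm{mot,sd}}_\theta(\tau)\bigr)=\sum_{\theta_1+\theta_2=\theta}\pm\,\widehat{\mathrm{DT}}{}^{\mathrm{sd}}_{\theta_1}(\tau)\,\widehat{\mathrm{DT}}{}^{\mathrm{sd}}_{\theta_2}(\tau),$$
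*with signs given by the orientation. Squaring Theorem B yields (1.1.1.1) for these Euler characteristics.*

In §6 we apply Theorem B to quivers and to Calabi–Yau threefolds.

**1.1.5. Related work.** The closest earlier result is due to Kiem and Li [KL, Theorem 1.1]. They found the sum of reciprocal weights in the change of virtual degree across a simple $\mathbb G_m$-flip of proper Deligne–Mumford stacks. Our Theorem 4.2.3 is a pointwise counterpart for Artin stacks, and this is what allows arbitrary walls and strictly semistable objects. It extends the identities of [JS, Theorem 5.11], whose proof also uses nearby cycles.

Reduction to diagonalizable stabilizers is an idea of Joyce [J2]. The use of graded points and inertia to prove no-pole statements follows Behrend–Ronagh [BR] and Bu–Ibáñez Núñez–Kinjo [BIK]. The Hall module and the epsilon motives are those of [B1].

**1.1.6. Conventions.**

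- We work over $\mathbb C$. Stacks are locally of finite type with affine diagonal, and $G_x$ is the stabilizer of $x$. Motives on a derived stack live on its classical truncation.
- $\mathbb M(\mathcal Y)$ is the ring of locally finite $\mathbb Q$-linear combinations of representable finite type morphisms to $\mathcal Y$. We impose only the cut-and-paste relations. Constructible functions are regarded as motives.
- $\int^{\mathrm{na}}$ is the naïve Euler integral of constructible functions, for which every point has mass one. It satisfies Fubini's theorem [J1]. An undecorated $\int$ is the motivic integral of [B1, §3.1.4].
- $\nu$ is the Behrend function [Be], [JS, §4.1].

## 2 A counterexample

### 2.1 Background

**2.1.1. The setting.** Let $\mathcal X$ be a self-dual $(-1)$-shifted symplectic linear stack with quasi-compact filtrations [B1, §§2.2, 4.2.3, 4.2.5]. We assume nothing about its local structure. Its stacks of graded points are the restricted products

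$$
\mathrm{Grad}(\mathcal X)\simeq{\prod_{n\in\mathbb Z}}'\mathcal X,\qquad \mathrm{Grad}(\mathcal X^{\mathrm{sd}})\simeq\mathcal X^{\mathrm{sd}}\times{\prod_{n>0}}'\mathcal X.\tag{2.1.1.1}
$$

In particular, the scalar cocharacter of a non-zero point has no proper root, so the scalars $\mathbb G_m$ embed in its stabilizer.

The Hall product $*$ and its action $\diamond$ on $\mathbb M(\mathcal X^{\mathrm{sd}})$ are given by $(\mathrm{ev}_1)_!\,\mathrm{gr}^*$ on stacks of filtrations. Write
$$[a,b]=a*b-b*a,\qquad a\,\heartsuit\, m=a\diamond m-a^\vee\diamond m.$$

Let $\tau$ be a permissible self-dual stability condition. Let $\delta(\tau;t)$ be the motive of the linear substack of semistable points of slope $t$, including zero. Let $\delta^{\mathrm{sd}}(\tau)$ be the motive of the semistable locus in $\mathcal X^{\mathrm{sd}}$. The epsilon motives $\epsilon_\alpha(\tau)$ and $\epsilon_\theta^{\mathrm{sd}}(\tau)$ are the components of

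$$
\epsilon(\tau;t)=\log\delta(\tau;t),\qquad \epsilon^{\mathrm{sd}}(\tau)=\delta(\tau;0)^{-1/2}\diamond\delta^{\mathrm{sd}}(\tau).
$$

The numerical invariants of [B1, §4.2] are

$$
\mathrm{DT}_\alpha(\tau)=\chi\Bigl((1-\mathbb L)\int\epsilon_\alpha(\tau)\,\nu\Bigr),\qquad \mathrm{DT}^{\mathrm{sd}}_\theta(\tau)=\chi\Bigl(\int\epsilon^{\mathrm{sd}}_\theta(\tau)\,\nu\Bigr).
$$

**2.1.2. Two formulae.** Let $\gamma$ be a graded point of a $(-1)$-shifted symplectic stack. We normalize weights so that positive weights are tangent to the stack of filtrations, and put

$$
d(\gamma)=\sum_{w>0}r_w,\qquad h(\gamma)=\sum_{w>0}\frac{r_w}{w}.
$$

Since $r_0=0$, the number $d(\gamma)$ is the virtual dimension of the stack of filtrations.

Write $d(\alpha,\beta)$ and $h(\alpha,\beta)$ for the values at $x\oplus y\in\mathcal X$ with weights $(1,0)$. Write $d(\alpha,\theta)$ and $h(\alpha,\theta)$ for the values at $x\oplus y\oplus x^\vee\in\mathcal X^{\mathrm{sd}}$ with weights $(1,0,-1)$. For $c\in\{d,h\}$, define operations on formal symbols by

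$$
\begin{aligned}
[\lambda_\alpha,\lambda_\beta]_c&=(-1)^{1+d(\alpha,\beta)}\,c(\alpha,\beta)\,\lambda_{\alpha+\beta},\\
\lambda_\alpha\,\heartsuit_c\,\lambda^{\mathrm{sd}}_\theta&=(-1)^{1+d(\alpha,\theta)}\,c(\alpha,\theta)\,\lambda^{\mathrm{sd}}_{\alpha+\theta+\alpha^\vee}.
\end{aligned}\tag{2.1.2.1}
$$

Suppose that $\tau_0$ dominates $\tau_\pm$, all three being permissible and self-dual. Then [B1, Theorem 5.2.3] expresses the epsilon motives for $\tau_-$ through those for $\tau_+$, using only $[-,-]$ and $\heartsuit$.

We say that a family of invariants satisfies the *$c$-formula* if these identities remain true when each epsilon motive is replaced by its invariant times its symbol, and the operations are replaced by (2.1.2.1). The numerical part of [B1, Theorem 5.3.2] is the $d$-formula for $\mathrm{DT}$.

### 2.2 The cyclic quiver

**2.2.1. Theorem.** *Let $Q$ be the quiver with arrows $a\colon1\to2$, $b\colon2\to3$, $c\colon3\to1$. Give it the duality exchanging $1$ with $3$ and $a$ with $b$, with all signs $+1$. Let $\theta=(1,1,1)$, and let $\tau_\pm$ be given by the slope functions $\pm(-1,0,1)$.*

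*(i) For the potential $W=cba$, we have $\mathrm{DT}^{\mathrm{sd}}_\theta(\tau_+)=1$ and $\mathrm{DT}^{\mathrm{sd}}_\theta(\tau_-)=0$. The $d$-formula predicts that these numbers are equal.*

*(ii) Consider invariants which, when all semistable points have stabilizers of the form $\mu_2^l$, are given by $\int^{\mathrm{na}}w_l\,\nu$ over the semistable locus. If they satisfy a formula (1.1.1.1) for all self-dual quivers, with coefficients independent of the potential, then $w_{l+1}=w_l/2$ for all $l\ge1$.*

**Proof.** (i) By [B1, §§6.1.3–6.1.4],

$$
\mathcal X^{\mathrm{sd}}_\theta=\mathrm{Crit}(x^2z)/(\mathbb G_m\times\mu_2),\qquad (t,e)\cdot(x,z)=(etx,\ t^{-2}z),
$$

where $x=a=b$ and $z=c$. A $\tau_+$-destabilizing subrepresentation contains vertex $3$ but not vertex $1$. Thus $\tau_+$-semistability means $z\ne0$. Likewise, $\tau_-$-semistability means $x\ne0$.

The only non-trivial decompositions of $\theta$ are $\alpha+\alpha^\vee+\rho$ with $\alpha\in\{e_1,e_3\}$ and $\rho=e_2$. These $\alpha$ have non-zero slope, so $\epsilon^{\mathrm{sd}}_\theta(\tau_\pm)$ is the motive of the semistable locus.

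The critical locus is cut out by $x^2=xz=0$. Hence the $\tau_-$-semistable locus is empty, and the $\tau_+$-semistable locus is the reduced point $*/\mu_2^2$. This point has $\nu=1$ and motive $[*/\mathrm O(1)]^2=1$, which gives the stated values.

For $\alpha=e_3$, the positive weights of the tangent complex are the $x$-direction in degree $0$ and the dual of the $z$-direction in degree $1$. Therefore

$$
r_1=1,\quad r_2=-1,\qquad d(e_3,\rho)=0,\qquad h(e_3,\rho)=\tfrac12.\tag{2.2.1.1}
$$

Also $d(e_1,\rho)=-d(e_3,\rho)=0$. So every wall-crossing term in the $d$-formula vanishes.

(ii) Add $l-1$ isolated orthogonal vertices, each of dimension one, and compare $W=cba$ with $W=0$. The classes on the right of (1.1.1.1) have the same moduli stacks for both potentials. The two jumps must therefore agree.

The stabilizer is $\mu_2^l$ where $x\ne0$, and $\mu_2^{l+1}$ where $x=0$ and $z\ne0$. For $W=cba$, the invariants at $(\tau_+,\tau_-)$ are $(w_{l+1},0)$. For $W=0$, we have $\nu=-1$, and the locus $xz\ne0$ has Euler characteristic zero. The invariants are then $(-w_{l+1},-w_l)$. Hence $w_{l+1}=w_l-w_{l+1}$. ∎

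**2.2.2. The source of the failure.** The argument in [B1, §5.3.8] uses the numerical identity [B2, (4.3.3.2)], which is obtained from a motivic identity by taking Euler characteristics. In our example, it would equate the integrals of $\nu$ over the empty set and over the point $z\ne0$.

At that point, the stabilizer acts on the vanishing cycle of $x^2$ by a non-trivial sign. The motivic integral is consequently $0$, while the integral of $\nu$ is $1$. So passing from $\nu^{\mathrm{mot}}$ to $\nu$ does not commute with integration over a stack.

## 3 Rings of motives

### 3.1 Orbifold Euler characteristics

**3.1.1. Toral motives.** In this subsection all stacks are quasi-compact. Call a stack *toral* if its stabilizers are diagonalizable. The classes of toral stacks span an ideal in $\mathbb M(\mathcal Y)$, whose elements we also call toral. On this ideal, define linear maps

$$
e_k([\mathcal Z])=\int^{\mathrm{na}}_{\{z\in\mathcal Z\,:\,\dim G_z=k\}}\frac1{|\pi_0(G_z)|},\qquad k\ge0.
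$$

For example, let $V$ be a representation of $\mathbb G_m$ with non-zero weights $w_i$. Only the coordinate axes contribute to $e_0$, so

$$
e_0([V/\mathbb G_m])=\sum_i\frac1{|w_i|}.\tag{3.1.1.1}
$$

Let $I\subset\mathbb M(\mathcal Y)$ be the ideal of motives whose fibrewise Euler characteristic vanishes. Pullback along any morphism preserves $I$.

**3.1.2. Lemma.** *If $\mathcal Z\to\mathcal Y$ is representable and $\mathcal Z$ is toral with stabilizers of dimension less than $N$, then $e_k([\mathcal Z]\cdot I^N)=0$.*

**Proof.** We induct on $N$, the case $N=0$ being vacuous. By Fubini, we may assume that $\mathcal Z=\mathcal Y=*/D$. Let $a=\sum_jc_j[Y_j/D]\in I$ and $b\in I^{N-1}$.

Outside the fixed locus $Y_j^{D^\circ}$, stabilizers have dimension less than $N-1$. That part contributes nothing to $e_k(ab)$, by induction.

If $D^\circ$ acts trivially on $Y$, then $e_k([Y/D'])=\chi(Y)\,e_k([*/D'])$ for every subgroup $D'\subset D$. This follows by counting orbits of $\pi_0(D')$. Fubini then gives $e_k([Y/D]\,b)=\chi(Y)\,e_k(b)$. Therefore

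$$e_k(ab)=\sum_jc_j\,\chi(Y_j^{D^\circ})\,e_k(b)=\sum_jc_j\,\chi(Y_j)\,e_k(b)=0.\qquad ∎$$

**3.1.3. Definition.** By [Kr, Proposition 3.5.9], we can stratify $\mathcal Y$ by quotients $Z_i/G_i$, with each $G_i$ a product of general linear groups. Choose maximal tori $T_i\subset G_i$, and put

$$
u=\sum_i\frac{[Z_i/T_i]}{\chi(G_i/T_i)},\qquad u_N=1-(1-u)^N.\tag{3.1.3.1}
$$

Then $u_N$ is toral, and $u_N\equiv1$ modulo $I^N$.

Take $N$ greater than the dimension of every stabilizer of $\mathcal Y$. For $a\in\mathbb M(\mathcal Y)$, define its *orbifold Euler characteristics* by

$$
\chi_k(a)=e_k(b)\quad\text{for any toral } b\equiv a \pmod{I^N}.
$$

Such a $b$ exists, namely $au_N$. The choice does not matter: if $b\in I^N$ is toral, then $e_k(b)=e_k(bu_N)+e_k(b(1-u)^N)=0$ by Lemma 3.1.2. The definition is also independent of $N$.

**3.1.4. Properties.** The following hold for $e_k$, and pass to $\chi_k$ on using pullbacks and external products of the motives $u_N$.

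(i) $\chi_k(p_!a)=\chi_k(a)$ for representable $p$.

(ii) $\chi_k(p^*a)=n\,\chi_k(a)$ if $p$ is finite étale of degree $n$.

(iii) $\chi_k(a\boxtimes b)=\sum_{i+j=k}\chi_i(a)\,\chi_j(b)$.

(iv) For any morphism $\mathcal Y\to\mathcal Z$, the number $\chi_k(a)$ is the naïve integral over $z\in\mathcal Z$ of $\chi_k$ of the restriction of $a$ to $\mathcal Y\times_{\mathcal Z}(*/G_z)$.

By (i), $\chi_k$ is also defined for motives of quasi-compact support on an arbitrary stack.

### 3.2 Primitive motives

**3.2.1. Graded motives.** If $\mathcal Z\to\mathcal Y$ is representable of finite type, then so is $\mathrm{Grad}(\mathcal Z)\to\mathrm{Grad}(\mathcal Y)$. Its fibre over $(x,\lambda)$ is the $\lambda$-fixed locus in the fibre over $x$; see [HL, §1]. Since $\mathrm{Grad}$ preserves fibre products and stratifications, the rule $\Delta[\mathcal Z]=[\mathrm{Grad}(\mathcal Z)]$ defines a ring homomorphism. It commutes with pullbacks, pushforwards and external products.

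The functors $\mathrm{Grad}$ and $\mathrm{Filt}$ commute. Applying $\mathrm{Grad}$ to the correspondences defining $*$ and $\diamond$ therefore gives the same correspondences for graded objects, so

$$\Delta(a*b)=\Delta a*\Delta b,\qquad\Delta(a\diamond m)=\Delta a\diamond\Delta m.$$

We describe the right-hand sides using (2.1.1.1). Write $a^{[n]}$ for $a$ placed in weight $n$.

- Motives in the same weight multiply as in the Hall algebra. Motives in different weights commute, and their product is the external product.
- The motive $a^{[0]}$ acts by $a\diamond(-)$ on the factor $\mathcal X^{\mathrm{sd}}$.
- For $n>0$, the motives $a^{[n]}$ and $a^{[-n]}$ act on the $n$-th factor by $a*(-)$ and $(-)*a^\vee$, respectively.

For the last rule, consider a graded self-dual filtration with quotients $x,y,x^\vee$. Its part in weights $\pm n$ is the same as an ordinary filtration with quotients $x_n,y_n,(x_{-n})^\vee$.

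Call $a\in\mathbb M(\mathcal X_\alpha)$, with $\alpha\ne0$, *primitive* if $\Delta a=\sum_na^{[n]}$. Call $m\in\mathbb M(\mathcal X^{\mathrm{sd}}_\theta)$ *primitive* if $\Delta m=m^{[0]}$. In both cases we require quasi-compact support. A sum over classes is primitive if its components are.

**3.2.2. Lemma.** *The epsilon motives are primitive. Primitive motives are closed under $(-)^\vee$, $[-,-]$ and $\heartsuit$.*

**Proof.** The motive $\delta=\delta(\tau;t)$ is that of a linear substack, so $\Delta\delta=\prod_n\delta^{[n]}$. The factors commute, and taking logarithms shows that $\epsilon(\tau;t)$ is primitive.

Now take $t=0$, so that $\delta^\vee=\delta$. The motive $\Delta\delta^{\mathrm{sd}}$ is the external product of $\delta^{\mathrm{sd}}$ with one copy of $\delta$ for each $n>0$. Acting by $\prod_n(\delta^{-1/2})^{[n]}$ turns the first factor into $\epsilon^{\mathrm{sd}}$. It turns each other factor into $\delta^{-1/2}*\delta*\delta^{-1/2}$, which is the Hall unit. So $\epsilon^{\mathrm{sd}}$ is primitive.

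Closure under duality and brackets is immediate. In $\Delta(a\,\heartsuit\,m)$, the weights $\pm n$ together contribute $m\boxtimes(a-a^\vee+a^\vee-a)^{[n]}=0$. ∎

**3.2.3. Lemma.** *Let $a$ be primitive. For a suitable choice in (3.1.3.1) and every $N\ge1$, the motive $au_N$ is a combination of torus quotients $Y/T$ of the following kind. In the self-dual case, all stabilizers are finite. In the linear case, the identity component of every stabilizer is the group of scalars.*

**Proof.** Work on one stratum $Z/G$. In the self-dual case, put $C=1$. In the linear case, split the vector bundle defining the presentation into weight spaces for the scalars. We may then assume that the scalars form a central subgroup $C\subset G$ acting trivially on $Z$. Let $q\colon Z/T\to Z/G$ be the projection.

Each cocharacter $\lambda$ of $T$ gives a projector $\Pi_\lambda[Y/T]=[Y^\lambda/T]$ on $\mathbb M(Z/T)$. The motive $\Pi_\lambda q^*a$ is the pullback of $\Delta a$ to $Z^\lambda/T$. By primitivity, it vanishes if $\lambda$ does not factor through $C$, and it equals $q^*a$ otherwise.

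Hence $q^*a$ is a combination of classes $[Y/T]$ with $C$ acting trivially on $Y$. Only finitely many stabilizers occur. For each one whose identity component is larger than $C$, choose a cocharacter $\lambda_j$ of it that does not factor through $C$. Then
$$q^*a=\prod_j(1-\Pi_{\lambda_j})\,q^*a,$$
and the right-hand side involves only points whose stabilizer has identity component $C$.

Finally, $au_N$ is the pushforward of $q^*a$ times a polynomial in $q^*[Z/T]$. Multiplication by $q^*[Z/T]$ does not enlarge stabilizers, and it keeps $C$ inside them. ∎

## 4 Wall-crossing

### 4.1 Invariants

**4.1.1. Definition.** For a permissible self-dual stability condition $\tau$, put

$$
\widehat{\mathrm{DT}}_\alpha(\tau)=-\chi_1\bigl(\epsilon_\alpha(\tau)\,\nu_{\mathcal X}\bigr),\qquad \widehat{\mathrm{DT}}{}^{\mathrm{sd}}_\theta(\tau)=\chi_0\bigl(\epsilon^{\mathrm{sd}}_\theta(\tau)\,\nu_{\mathcal X^{\mathrm{sd}}}\bigr),
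$$

and let $Z(\tau)=\sum_\theta\widehat{\mathrm{DT}}{}^{\mathrm{sd}}_\theta(\tau)\,\lambda^{\mathrm{sd}}_\theta$.

If the semistable points of class $\theta$ have finite stabilizers, then $\widehat{\mathrm{DT}}{}^{\mathrm{sd}}_\theta(\tau)=\int^{\mathrm{na}}\nu(x)/|G_x|$ over the semistable locus. This is the weighted Euler characteristic used for Deligne–Mumford stacks in [Be].

**4.1.2. Theorem.** *Let $\tau_+,\tau_-,\tau_0$ be permissible self-dual stability conditions, and assume that $\tau_0$ dominates $\tau_\pm$. Then the invariants $\widehat{\mathrm{DT}}$ satisfy the $h$-formula.*

*In closed form, let $D_\pm(t)=\sum\widehat{\mathrm{DT}}_\alpha(\tau_\pm)\,\lambda_\alpha$, summed over classes with $\tau_\pm(\alpha)=t$ and $\tau_0(\alpha)=0$. These elements lie in a pro-nilpotent Lie algebra with bracket $[-,-]_h$. In its group, put*

$$A_\pm=\prod_{t>0}\exp D_\pm(t)\cdot\exp\bigl(\tfrac12D_\pm(0)\bigr),\qquad\eta=\log(A_-^{-1}A_+),$$

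*where $t$ decreases from left to right. Then*

$$
A_+A_+^\vee=A_-A_-^\vee,\qquad Z(\tau_-)=\exp\bigl(\tfrac12\,\eta\,\heartsuit_h\bigr)\,Z(\tau_+).\tag{4.1.2.1}
$$

We prove this in §4.3.

### 4.2 The integral identity

**4.2.1. Charts.** Let $\mathcal Y$ be any $(-1)$-shifted symplectic stack, $x$ a point, and $D\subset G_x$ a diagonalizable subgroup. By [AHR, Theorem 1.1], there are an affine $D$-scheme $R$, a fixed point $p$, and a smooth affine morphism $R/D\to\mathcal Y$ sending $p$ to $x$ and inducing the given inclusion. By [BBBJ], $R$ inherits an invariant d-critical structure.

After shrinking, embed $R$ equivariantly in a smooth affine $D$-variety $U$ with $T_pU=T_pR$. Lift the d-critical section to an invariant function $f$ on $U$. For an embedding of minimal dimension, every lift gives a critical chart near $p$ [J3, Proposition 2.7]. We may thus assume that $R=\mathrm{Crit}(f)$ and $f(p)=0$.

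Let $E$ be the relative tangent space of $R/D\to\mathcal Y$ at $p$. As virtual representations of $D$,

$$
T_pU-E-\mathrm{Lie}(D)=H^0(\mathbb T_x)-H^{-1}(\mathbb T_x).\tag{4.2.1.1}
$$

Let $n_w$ be the multiplicity of the character $w$ in (4.2.1.1). Let $F$ and $F^D$ be the Milnor fibres at $p$ of $f$ and of $f|_{U^D}$.

The fixed locus $R^D=\mathrm{Crit}(f|_{U^D})$ gives a smooth chart of $\mathrm{Map}(*/D,\mathcal Y)$, with relative tangent space $E^D$. Behrend's formula for critical loci [Be, §1.2] now gives

$$
\nu_{\mathcal Y}(x)=(-1)^{\sum_wn_w}\bigl(1-\chi(F)\bigr),\qquad \nu_{\mathrm{Map}(*/D,\mathcal Y)}(x)=(-1)^{n_0}\bigl(1-\chi(F^D)\bigr).\tag{4.2.1.2}
$$

For $D=\mathbb G_m$, we have $\chi(F)=\chi(F^D)$, since the circle acts on $F$ with fixed locus $F^D$. Moreover, the duality $\mathbb T\simeq\mathbb T^\vee[-1]$ gives $r_w=n_w-n_{-w}$. Hence

$$
d\equiv\sum_{w\ne0}n_w\pmod 2,\qquad h=\sum_{w\ne0}\frac{n_w}{w}.\tag{4.2.1.3}
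$$

**4.2.2. Lemma.** *Let $U$ be a smooth affine $\mathbb G_m$-variety, $p$ a fixed point, and $f$ an invariant function with $f(p)=0$. For $y\in f^{-1}(0)$, let $\mu(y)$ be one minus the Euler characteristic of the Milnor fibre at $y$. Write $U_p^\pm$ for the attracting and repelling sets of $p$. Then*

$$
e_0\bigl([U^+_p/\mathbb G_m]\,\mu\bigr)-e_0\bigl([U^-_p/\mathbb G_m]\,\mu\bigr)=\mu(p)\sum_{w_i\ne0}\frac1{w_i},
$$

*where the $w_i$ are the weights of $T_pU$.*

**Proof.** Let $U^0$ be the fixed locus. For an invariant constructible function $\phi$, define a function on $U^0$ by

$$\Phi\phi(y)=e_0\bigl([U^+_y/\mathbb G_m]\,\phi\bigr)-e_0\bigl([U^-_y/\mathbb G_m]\,\phi\bigr).$$

Let $\psi$ be the nearby cycle operator of $f$ on constructible functions. It commutes with smooth pullback and proper pushforward [V]. We claim that

$$\Phi\psi(1)=\psi\Phi(1).\tag{4.2.2.1}$$

Suppose first that the action is free outside $U^0$. Let $U^\pm=\bigcup_yU^\pm_y$. The two GIT quotients $M_\pm=(U\setminus U^\mp)/\mathbb G_m$ have projective morphisms $\pi_\pm$ to $U/\!/\mathbb G_m$. The fibre of $\pi_\pm$ over $y\in U^0$ is $(U_y^\pm\setminus\{y\})/\mathbb G_m$, and every other fibre is a point. Thus

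$$\pi_{+*}\phi-\pi_{-*}\phi=i_*\Phi\phi,$$

where $i\colon U^0\to U/\!/\mathbb G_m$ is the closed embedding. The function $f$ descends to $U/\!/\mathbb G_m$, and the maps $U\setminus U^\mp\to M_\pm$ are smooth. So $\Phi\psi\phi=\psi\Phi\phi$ for every $\phi$.

In general, shrink $U$ so that it has homogeneous étale coordinates $z_i$ vanishing at $p$. Adjoin a $|w_i|$-th root of $z_i$ whenever $w_i\ne0$. This gives an equivariant finite surjection $c\colon U'\to U$, where $U'$ is smooth and the action is free outside its fixed locus.

The map $c$ identifies the fixed loci, and $c^{-1}(U_y^\pm)=U'^{\pm}_y$. We have $\Phi c_*=\Phi$, because $e_0([Y/\Gamma])=\chi(Y)/|\Gamma|$ for finite $\Gamma$. Also $1=c_*\phi$, where $\phi(y')=1/|c^{-1}(c(y'))|$. Applying the previous case to $\phi$ proves (4.2.2.1).

Each $U_y^\pm$ is equivariantly isomorphic to its tangent space at $y$. By (3.1.1.1), $\Phi(1)$ is the constant $\sum1/w_i$. Therefore
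$$\Phi\mu(p)=\bigl(1-\chi(F^{\mathbb G_m})\bigr)\sum 1/w_i=\mu(p)\sum1/w_i.\qquad ∎$$

**4.2.3. Theorem.** *Let $\gamma=(x,\lambda)$ be a graded point of a $(-1)$-shifted symplectic stack $\mathcal Y$, with $\lambda\colon\mathbb G_m\to G_x$ injective. Let*
$$\mathcal P^+=\mathrm{Filt}(\mathcal Y)\times_{\mathrm{Grad}(\mathcal Y)}(*/\mathbb G_m),$$
*where $\mathbb G_m$ acts on $\gamma$ through $\lambda$. Define $\mathcal P^-$ in the same way from $(x,\lambda^{-1})$. Then*

$$
\nu_{\mathcal Y}(x)=(-1)^{d(\gamma)}\,\nu_{\mathrm{Grad}(\mathcal Y)}(\gamma),\tag{4.2.3.1}
$$

$$
\chi_0\bigl(\mathrm{ev}_1^*\nu_{\mathcal Y}|_{\mathcal P^+}\bigr)-\chi_0\bigl(\mathrm{ev}_1^*\nu_{\mathcal Y}|_{\mathcal P^-}\bigr)=h(\gamma)\,\nu_{\mathcal Y}(x).\tag{4.2.3.2}
$$

**Proof.** Choose a chart as in §4.2.1 for $D=\lambda(\mathbb G_m)$. Identity (4.2.3.1) follows from (4.2.1.2) and (4.2.1.3).

The chart induces a representable morphism $g\colon R_p^+/\mathbb G_m\to\mathcal P^+$. We first find its fibres. Let $\mathbb A^1/\mathbb G_m\to\mathcal Y$ be a point of $\mathcal P^+$. Pulling back the chart gives an equivariant smooth affine morphism $\Sigma\to\mathbb A^1$, with a fixed point $\sigma$ over $0$ determined by $p$. The fibre of $g$ consists of the equivariant sections through $\sigma$. Equivalently, it consists of the points of the attracting set $\Sigma^+_\sigma$ lying over $1$.

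Now $\Sigma_\sigma^+$ is an affine space with positive weights. Its map to $\mathbb A^1$ is homogeneous with non-zero differential at $\sigma$, so it belongs to a system of homogeneous coordinates. Every fibre of $g$ therefore has Euler characteristic one. For the split filtration, $\Sigma=\Sigma_0\times\mathbb A^1$, and the fibre is equivariantly the positive part $E^+$ of $E$.

Thus $v=[R_p^+/\mathbb G_m]\in\mathbb M(\mathcal P^+)$ is toral, and $1-v\in I$. Writing $\nu$ for $\mathrm{ev}_1^*\nu_{\mathcal Y}$, we obtain

$$\chi_0(\nu|_{\mathcal P^+})=\sum_{j<N}e_0\bigl(v(1-v)^j\nu\bigr).$$

The terms with $j\ge2$ vanish by Lemma 3.1.2. In the term $j=1$, the same lemma removes the points of $R_p^+/\mathbb G_m$ with finite stabilizer. Only $p$ remains, and so

$$\chi_0(\nu|_{\mathcal P^+})=e_0\bigl([R_p^+/\mathbb G_m]\,\nu\bigr)-\nu_{\mathcal Y}(x)\,e_0([E^+/\mathbb G_m]).$$

The same argument applies to $\mathcal P^-$.

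On $R_p^+\cup R_p^-$, we have $\nu=\pm\mu$ with a fixed sign, and $\mu$ vanishes outside $R$. By Lemma 4.2.2 and (3.1.1.1), the left side of (4.2.3.2) equals $\nu_{\mathcal Y}(x)$ times the sum of the reciprocal non-zero weights of $T_pU-E$. This sum is $h(\gamma)$, by (4.2.1.1) and (4.2.1.3). ∎

### 4.3 Proof of the wall-crossing formula

**4.3.1. Theorem.** *For primitive $a\in\mathbb M(\mathcal X_\alpha)$ and $m\in\mathbb M(\mathcal X_\theta^{\mathrm{sd}})$, put*
$$\Psi(a)=-\chi_1(a\nu)\,\lambda_\alpha,\qquad\Psi(m)=\chi_0(m\nu)\,\lambda_\theta^{\mathrm{sd}}.$$
*Then $\Psi$ commutes with duality, and for primitive motives*
$$\Psi([a,b])=[\Psi(a),\Psi(b)]_h,\qquad\Psi(a\,\heartsuit\,m)=\Psi(a)\,\heartsuit_h\,\Psi(m).$$

**Proof.** Duality is an isomorphism of stacks, so it preserves $\nu$ and $\chi_1$.

The motives $a\diamond m$ and $a^\vee\diamond m$ come from the two opposite stacks of filtrations over $\mathcal X_\alpha\times\mathcal X_\theta^{\mathrm{sd}}$. By §3.1.4(i), $\chi_0((a\,\heartsuit\,m)\nu)$ is the difference of the values of
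$$\chi_0\bigl(\mathrm{gr}^*(a\boxtimes m)\cdot\mathrm{ev}_1^*\nu\bigr)$$
on these two stacks. Pullback preserves $I$, so for large $N$ these values depend only on $a$ and $m$ modulo $I^N$.

By Lemma 3.2.3, we may therefore replace $a\boxtimes m$ by a combination of toral stacks $\mathcal Z$ in which every $G_z^\circ$ is the grading torus. Apply §3.1.4(iv) over $\mathcal Z$, and §3.1.4(ii) to the cover $*/G_z^\circ\to*/G_z$. The stacks of filtrations over $*/G_z^\circ$ are the stacks $\mathcal P^\pm$. By Theorem 4.2.3, the contribution of $\mathcal Z$ is

$$(-1)^{d(\alpha,\theta)}\,h(\alpha,\theta)\int^{\mathrm{na}}_{\mathcal Z}\frac{\nu_{\mathcal X}\boxtimes\nu_{\mathcal X^{\mathrm{sd}}}}{|\pi_0(G_z)|}.$$

The contributions sum to $(-1)^{d(\alpha,\theta)}h(\alpha,\theta)\,\chi_1(a\nu)\,\chi_0(m\nu)$. This proves the identity for $\heartsuit$.

For the bracket, $G_z^\circ=\mathbb G_m^2$ is the product of the grading torus and the diagonal scalars. The $*/\mathbb G_m$-action on $\mathcal X$ identifies the stacks of filtrations over $*/G_z^\circ$ with $\mathcal P^\pm\times*/\mathbb G_m$. By §3.1.4(iii), $\chi_1$ on this product equals $\chi_0$ on $\mathcal P^\pm$. The same computation then gives
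$$\chi_1([a,b]\,\nu)=(-1)^{d(\alpha,\beta)}\,h(\alpha,\beta)\,\chi_1(a\nu)\,\chi_1(b\nu).\qquad ∎$$

**4.3.2. Proof of Theorem 4.1.2.** By Lemma 3.2.2 and Theorem 4.3.1, we may apply $\Psi$ to any identity between epsilon motives that is written using $[-,-]$ and $\heartsuit$. This gives the $h$-formula.

We prove (4.1.2.1) directly. Consider primitive motives supported on the $\tau_0$-semistable locus of slope zero. Each class has finitely many decompositions there [B1, Lemma 2.3.7]. These motives therefore form a pro-nilpotent Lie algebra, and so does their image under $\Psi$.

Define $a_\pm$ in the Hall algebra by the formula for $A_\pm$, with epsilon motives in place of invariants. The Harder–Narasimhan relations in the proof of [B1, Theorem 5.1.3] read

$$\delta(\tau_0;0)=a_\pm*a_\pm^\vee,\qquad\delta^{\mathrm{sd}}(\tau_0)=a_\pm\diamond\epsilon^{\mathrm{sd}}(\tau_\pm).$$

Put $g=a_-^{-1}*a_+$ and $\xi=\log g$. The first relation gives $g^\vee=g^{-1}$, so $\xi^\vee=-\xi$. Hence $\xi\diamond(-)=\frac12\,\xi\,\heartsuit\,(-)$, and the second relation gives

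$$\epsilon^{\mathrm{sd}}(\tau_-)=\exp\bigl(\tfrac12\,\xi\,\heartsuit\bigr)\,\epsilon^{\mathrm{sd}}(\tau_+).$$

By the Baker–Campbell–Hausdorff formula, $\xi$ and $\log(a_\pm*a_\pm^\vee)$ are Lie series in epsilon motives. In particular, $\Psi(\xi)=\eta$. Applying $\Psi$ proves both identities. ∎

## 5 Comparison with motivic invariants

### 5.1 The square

**5.1.1. Moduli of objects.** Call $\mathcal X$ *categorical* if it is open in the moduli stack of objects of a dg category [TV], with its linear structure and duality induced from that category. This covers quivers with potential and complexes on threefolds.

In this case $\mathbb T_x=\mathrm{RHom}(x,x)[1]$. Put $\langle\alpha,\beta\rangle=d(\alpha,\beta)$. Let $\kappa(\alpha)=d(\alpha,0)$, where $0$ is the zero self-dual class.

At $x\oplus y\oplus x^\vee$, duality exchanges the two weight one summands $\mathrm{RHom}(y,x)[1]$ and $\mathrm{RHom}(x^\vee,y)[1]$. It preserves the weight two summand $\mathrm{RHom}(x^\vee,x)[1]$. Consequently $h(\alpha,\beta)=\langle\alpha,\beta\rangle$, and

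$$
d(\alpha,\theta)=\langle\alpha,\theta\rangle+\kappa(\alpha),\qquad h(\alpha,\theta)=\langle\alpha,\theta\rangle+\tfrac12\kappa(\alpha).\tag{5.1.1.1}
$$

When motivic invariants appear, we assume the hypotheses of [B1, §4.3.6] under which they are defined, including self-dual orientation data. We compute $\chi$ by evaluating the weight function of the Hodge realization at $\mathbb L^{1/2}=-1$.

Let $s(\theta_1,\theta_2)=\pm1$ be the action of the automorphism $1\oplus(-1)$ of $y_1\oplus y_2$ on the fibre of $K^{1/2}_{\mathcal X^{\mathrm{sd}}}$. Define
$$\lambda^{\mathrm{sd}}_{\theta_1}\cdot\lambda^{\mathrm{sd}}_{\theta_2}=s(\theta_1,\theta_2)\,\lambda^{\mathrm{sd}}_{\theta_1+\theta_2}.$$

**5.1.2. Theorem.** *If $\mathcal X$ is categorical, then $\widehat{\mathrm{DT}}_\alpha(\tau)=\mathrm{DT}_\alpha(\tau)$. When the motivic invariants are defined, this number also equals $\chi(\mathrm{DT}_\alpha^{\mathrm{mot}}(\tau))$, and*

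$$\sum_\theta\chi\bigl(\mathrm{DT}^{\mathrm{mot,sd}}_\theta(\tau)\bigr)\,\lambda_\theta^{\mathrm{sd}}=Z(\tau)\cdot Z(\tau).$$

The proof occupies §5.2.

**5.1.3. Corollary.** *In this situation, the numbers $\mathrm{DT}_\alpha$ and $\chi(\mathrm{DT}_\theta^{\mathrm{mot,sd}})$ satisfy (4.1.2.1) with $d$ in place of $h$.*

**Proof.** By the compatibility of the orientation data, the fibre of $K^{1/2}$ at $x\oplus y\oplus x^\vee$ is $K_x^{1/2}\otimes K_y^{1/2}\otimes\det(\mathbb T^{>0})^{-1}$. Scalars act trivially on $K_x^{1/2}$. So adding $\alpha+\alpha^\vee$ to one argument of $s$ multiplies it by $(-1)^{\langle\alpha,\theta'\rangle}$, where $\theta'$ is the other argument.

By (5.1.1.1), we also have $h(\alpha,\theta_1)+h(\alpha,\theta_2)=d(\alpha,\theta_1+\theta_2)$. Together these give the Leibniz rule

$$a\,\heartsuit_d\,(m\cdot m')=(a\,\heartsuit_h\,m)\cdot m'+m\cdot(a\,\heartsuit_h\,m').$$

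Now square the second identity in (4.1.2.1). ∎

### 5.2 Proof of Theorem 5.1.2

**5.2.1. Reduction to torus quotients.** Let $(a,k)$ be $(\epsilon_\alpha(\tau),1)$ or $(\epsilon_\theta^{\mathrm{sd}}(\tau),0)$. Let $\mathcal Y$ be $\mathcal X$ or $\mathcal X^{\mathrm{sd}}$ accordingly.

Write $\varphi$ for the DT sheaf of $\mathcal Y$, as a monodromic mixed Hodge module [BBDJS, BBBJ]. Its class is the Hodge realization of $\nu^{\mathrm{mot}}$. Indeed, both are glued from vanishing cycles twisted by the same orientation torsor [BJM], and motivic nearby cycles realize to Hodge nearby cycles [GLM].

On a stratum $Z/G$, multiplication by $u$ multiplies motivic integrals by $[G]/([T]\,\chi(G/T))$, since $G$ and $T$ are special. This is a polynomial in $\mathbb L$ with value $1$ at $\mathbb L=1$. We may therefore compute all the Euler characteristics in the theorem with $au_N$ in place of $a$.

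By Lemma 3.2.3 and further stratification, $au_N$ is a combination of stacks
$$\mathcal Z=(Y\times T/D)/T=Y\times*/D,\qquad\dim D=k.$$
Split $T=D^\circ\times T'$. Using the finite cover $T'\to T/D$, we get
$$H_c^*(Y\times T/D,\varphi)\simeq H^*_c(Y,\varphi)^D\otimes H^*_c(T').$$
Dividing by $[T]$ gives

$$
\chi\Bigl((\mathbb L-1)^k\int_{\mathcal Z}\nu^{\mathrm{mot}}\Bigr)=\int_{\mathcal Z}^{\mathrm{na}}\chi(\varphi_z^D),\qquad\chi\Bigl((\mathbb L-1)^k\int_{\mathcal Z}\nu\Bigr)=\int^{\mathrm{na}}_{\mathcal Z}\nu.\tag{5.2.1.1}
$$

In particular, there are no poles.

**5.2.2. Inertia.** Choose an even integer $M$ divisible by all the orders $|\pi_0(D)|$ that occur. Put $\Delta_M[\mathcal Z]=[\mathrm{Map}(*/\mu_M,\mathcal Z)]$. Points of $\mathrm{Map}(*/\mu_M,\mathcal Y)$ are pairs $(x,g)$ with $g\in G_x$ and $g^M=1$. Let $\mathrm{tr}(x,g)$ be the alternating trace of $g$ on $\varphi_x$. It is a constructible function.

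The $M$-torsion of $D$ surjects onto $\pi_0(D)$, with kernel of order $M^k$. Averaging over it identifies the first quantity in (5.2.1.1) with $M^{-k}e_k(\Delta_M[\mathcal Z]\cdot\mathrm{tr})$.

The motive $\Delta_Mu$ is toral. It is congruent to $1$ modulo $I$, because $\chi((G/T)^g)=\chi(G/T)$ for $g$ of finite order in the connected group $G$. Since $\Delta_M$ is a ring homomorphism, we conclude that

$$
\chi\Bigl((\mathbb L-1)^k\int a\,\nu^{\mathrm{mot}}\Bigr)=M^{-k}\,\chi_k(\Delta_Ma\cdot\mathrm{tr}).\tag{5.2.2.1}
$$

The same formula holds with both $\nu^{\mathrm{mot}}$ and $\mathrm{tr}$ replaced by $\nu_{\mathcal Y}$. That version needs no orientation.

As $\mathcal X$ is categorical, eigenspace decomposition gives $\mathrm{Map}(*/\mu_M,\mathcal X)\simeq\mathcal X^{\mathbb Z/M}$. The calculation in Lemma 3.2.2 thus applies to $\mathbb Z/M$-gradings. In the linear case, it yields $\Delta_Ma=\sum_{n\in\mathbb Z/M}a^{[n]}$. Scalars act trivially on stalk cohomology, so both versions of (5.2.2.1) equal $\chi_1(a\nu)$. This proves the linear statements.

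In the self-dual case,

$$\mathrm{Map}(*/\mu_M,\mathcal X^{\mathrm{sd}})\simeq\mathcal X^{\mathrm{sd}}\times\mathcal X^{\mathrm{sd}}\times\prod_{0<n<M/2}\mathcal X,$$

where the first two factors are the eigenspaces for $1$ and $-1$. Each linear factor again contributes $\delta^{-1/2}*\delta*\delta^{-1/2}$, the Hall unit. Hence

$$\Delta_M\epsilon^{\mathrm{sd}}(\tau)=\epsilon^{\mathrm{sd}}(\tau)\boxtimes\epsilon^{\mathrm{sd}}(\tau),\tag{5.2.2.2}$$

supported on the locus $g^2=1$.

**5.2.3. The trace of an involution.** Let $x=y_1\oplus y_2$ and $g=1\oplus(-1)$. Take a chart as in §4.2.1 with $D=\langle g\rangle$. Let $n_\pm$ be the multiplicities of the eigenvalues $\pm1$ in $T_pU-E$.

On this chart, $\varphi$ is the shifted vanishing cycle sheaf of $f$, twisted by the orientation torsor. The points of this torsor are the isomorphisms $K_{\mathcal Y}^{1/2}\otimes\det\Omega_{R/\mathcal Y}\to K_U$ that are compatible with the squares. So $g$ acts on its fibre at $p$ by $s(\theta_1,\theta_2)(-1)^{n_-}$.

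By the Lefschetz formula, as in Wall [W], the trace of $g$ on the untwisted stalk is $(-1)^{n_++n_-}(1-\chi(F^D))$. Multiplying the two factors and using (4.2.1.2), we find

$$\mathrm{tr}(x,g)=s(\theta_1,\theta_2)\,\nu_{\mathcal X^{\mathrm{sd}}}(y_1)\,\nu_{\mathcal X^{\mathrm{sd}}}(y_2).$$

Substitute this and (5.2.2.2) into (5.2.2.1). Applying §3.1.4(iii) completes the proof. ∎

## 6 Applications

### 6.1 Self-dual quivers

**6.1.1.** For a self-dual quiver with potential, we may take $\tau_0$ to be trivial. Theorem 4.1.2 then relates any two self-dual slope functions.

For zero potential, $\chi(\mathrm{DT}^{\mathrm{mot,sd}}_\theta)=\mathrm{DT}^{\mathrm{sd}}_\theta$ by [B1, §§4.2.6, 4.3.7]. So (1.1.1.1) is valid in that case, and Theorem 5.1.2 exhibits the numerical series of [B1] as a square.

**6.1.2. Example.** For the quiver and class in Theorem 2.2.1, the values at $(\tau_+,\tau_-)$ are as follows.

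| | $\mathrm{DT}^{\mathrm{sd}}_\theta$ | $\widehat{\mathrm{DT}}{}^{\mathrm{sd}}_\theta$ | $\chi(\mathrm{DT}_\theta^{\mathrm{mot,sd}})$ |
|---|---|---|---|
| $W=cba$ | $(1,\ 0)$ | $(\frac14,\ 0)$ | $(0,\ 0)$ |
| $W=0$ | $(-1,\ -1)$ | $(-\frac14,\ -\frac12)$ | $(-1,\ -1)$ |

By (2.2.1.1), the $h$-formula gives the jump
$$-\tfrac12\cdot\widehat{\mathrm{DT}}_{e_3}\cdot\widehat{\mathrm{DT}}{}^{\mathrm{sd}}_\rho=-\tfrac12\cdot1\cdot\tfrac12=-\tfrac14.$$
This agrees with the middle column in both rows.

### 6.2 Calabi–Yau threefolds

**6.2.1. Corollary.** *Let $Y$ be a smooth projective Calabi–Yau threefold, with a duality as in [B1, §6.2.2] that preserves the shifted symplectic form. Let $\tau,\tilde\tau$ be permissible self-dual Bridgeland stability conditions joined by a path as in [B1, Theorem 6.4.3(ii)]. Then the invariants $\mathrm{DT}_\alpha$ and $\widehat{\mathrm{DT}}{}^{\mathrm{sd}}_\theta$ for $\tau$ and $\tilde\tau$ satisfy the $h$-formula, with the classes and slopes specified there.*

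**Proof.** The proof of [B1, Theorem 6.4.3] divides the path into steps in which one stability condition dominates another, and then composes the resulting formulae. We use Theorems 4.1.2 and 5.1.2 at each step. The composition is formal in any twisted module in the sense of [B1, §5.2.2]. It remains to check that $\heartsuit_h$ defines one.

Write $\lambda_\alpha\,\heartsuit_h=-x_\alpha\partial_\alpha$, where
$$\partial_\alpha\lambda_\theta^{\mathrm{sd}}=h(\alpha,\theta)\,\lambda_\theta^{\mathrm{sd}},\qquad x_\alpha\lambda_\theta^{\mathrm{sd}}=(-1)^{d(\alpha,\theta)}\lambda^{\mathrm{sd}}_{\alpha+\theta+\alpha^\vee}.$$
Put $p=\langle\alpha,\beta\rangle$ and $q=\langle\alpha,\beta^\vee\rangle=\langle\beta,\alpha^\vee\rangle$. We have $\kappa(\alpha^\vee)=-\kappa(\alpha)$ and $\kappa(\alpha+\beta)=\kappa(\alpha)+\kappa(\beta)+q$. By (5.1.1.1),

$$
\begin{gathered}
x_{\alpha^\vee}=x_\alpha,\qquad\partial_{\alpha^\vee}=-\partial_\alpha,\qquad x_\alpha x_\beta=(-1)^px_{\alpha+\beta},\\
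[\partial_\alpha,x_\beta]=(p+q)\,x_\beta,\qquad\partial_{\alpha+\beta}=\partial_\alpha+\partial_\beta+q/2.
\end{gathered}
$$

Antisymmetry under duality follows at once. Both $[\lambda_\alpha\heartsuit_h,\lambda_\beta\heartsuit_h]$ and $([\lambda_\alpha,\lambda_\beta]-[\lambda_{\alpha^\vee},\lambda_\beta])\,\heartsuit_h$ equal
$$x_\alpha x_\beta\bigl((p-q)\,\partial_\alpha+(p+q)\,\partial_\beta\bigr).$$
This is the twisted Jacobi identity. ∎

**6.2.2. Example.** Consider orthogonal complexes on a smooth quintic. Suppose that $A=\mathcal O(1)[-1]$, $\mathcal O$ and $A^\vee$ are stable of phase zero on a wall. At $A\oplus\mathcal O\oplus A^\vee$, we have $r_1=h^0(\mathcal O(1))=5$ and $r_2=-h^0(\mathcal O(2))=-15$. So $d=-10$ and $h=-5/2$.

Consider the objects S-equivalent to this sum. On one side of the wall none is semistable, since a non-zero linear form has non-zero square. On the other side the semistable ones are parametrized by $\mathbb P^{14}$, with stabilizer $\mu_2^2$.

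By Theorem 4.2.3, these objects contribute $\pm5/4$ to the jump of $\widehat{\mathrm{DT}}{}^{\mathrm{sd}}$. They therefore contribute $\pm5$ to the jump of $\mathrm{DT}^{\mathrm{sd}}$, whereas the corresponding term of (1.1.1.1) is $\pm10$. This compares a single contribution on an assumed wall. We do not claim a complete counterexample to [B1, Theorem 6.4.3] on a compact threefold.
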